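# Robust chaos in 2D reversibly-damped flows at all large Reynolds numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallavotti's conjectures on fluids assume that the truncated Navier–Stokes (NS) equations and their time reversible counterparts (GNS) are chaotic when the force is fixed and the viscosity is small. The evidence for this has been numerical. We prove it, in two dimensions, for every cut-off $N\ge 50$ and an open set of steady forces that does not depend on the viscosity. At every sufficiently small viscosity, both systems have an attractor of Lorenz type, and every trajectory in its basin has a positive Lyapunov exponent. The result covers each of the quadratic constraints considered by Rondoni and Segre. On these attractors the reversible viscosity agrees with the NS viscosity to any prescribed accuracy. Nevertheless the two stationary states are not equivalent, and the negative fluctuations described by the fluctuation relation do not occur.

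## 1 Introduction

Statistical theories of turbulence take for granted that a steadily forced fluid of small viscosity moves chaotically. Gallavotti [2] built two predictions on this premise. The first is that the viscosity may be replaced by a multiplier which fixes the enstrophy, without changing the statistics at large Reynolds number. The second is that this multiplier obeys a fluctuation relation of Gallavotti–Cohen type [3].

Rondoni and Segre [1] tested both predictions on Fourier truncations of the 2D equations. They found a mean multiplier close to the viscosity for four different conserved quantities, and conjectured the same for all quadratic constraints and all powers of the Laplacian. They read their data as support for the chaotic hypothesis. Later tests are in [4, 5]. The review [6] states the fixed cut-off conjecture precisely and bases it on the chaoticity of the motion.

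That premise has been hard to prove. It is false for a force on the lowest shell [7]. With random forces, positive Lyapunov exponents are known for truncations at small viscosity [8], and recently for the full equations [9]. With a steady force, Cadiot [10] gave a computer-assisted proof of a homoclinic tangle in the full equations. That result concerns viscosities near one value, and it does not produce a chaotic attractor. Steady states of truncations at large Grashof number are studied in [11]. We know of no earlier proof that a fixed steady force gives a chaotic attractor at all small viscosities, for either NS or GNS truncations.

Here we give such a proof, and then examine the two predictions on the resulting attractors. Several ideas come from elsewhere:

- The three-term recurrences for a sinusoidal shear are those of Meshalkin and Sinai [12].
- The locking of a forced wave to a shear flow is the resonance mechanism of Charney and DeVore [13].
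- Producing complicated dynamics from a single scalar feedback is in the spirit of Fiedler and Poláčik [14].
- Lorenz attractors near periodic orbits, and their persistence as pseudohyperbolic attractors, go back to [15, 16].

The only computer-assisted input is Tucker's theorem [17].

## 2 Reversible damping and the equivalence conjecture

Let $\omega$ be a real vorticity field on the square torus of side $2\pi$, with modes $0<\max(|k_x|,|k_y|)\le N$. Let $\Pi$ be the projection on these modes, and put
$$A=-\Delta,\qquad \Lambda=A^l,\qquad \psi=A^{-1}\omega,\qquad B(\omega)=-\Pi(\psi_y\omega_x-\psi_x\omega_y).$$
The equations of [1] are
$$\dot\omega=B(\omega)+f-\alpha\Lambda\omega. \tag{1}$$
The choice $\alpha=\nu$ gives NS. The GNS equations conserve $Q_m=\langle\omega,A^m\omega\rangle=\sum|k|^{2m}|\omega_k|^2$, by the choice
$$\alpha=\beta_{l,m}=\langle A^m\omega,B(\omega)+f\rangle/Q_{l+m}.$$
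The values $m=-1,0,1$ give the energy, the enstrophy and the palinstrophy.

**Chaotic Hypothesis (CH).** *For computing averages, a chaotic fluid may be treated as having a transitive Axiom A attractor.*

**Equivalence Conjecture (EC).** *At fixed $N$ and $f$, and with suitably matched parameters, the ratio of the NS and GNS averages of an observable tends to 1 as the Reynolds number diverges.*

The matching is by mean phase space contraction in [1, 2], and by mean enstrophy in [5, 6].

We use the following notion of chaos [16]. An *attractor* of a flow $S_t$ is the maximal invariant set in a bounded open trapping region; transitivity is not required. It is *pseudohyperbolic of type $r>0$* if it carries a continuous invariant splitting $E^s\oplus E^c$ such that, for some $T$ and some continuous norm,
$$\|DS_T|_{E^s}\|<\tfrac12,\qquad \|DS_T|_{E^s}\|\,\|(DS_T|_{E^c})^{-1}\|<\tfrac12,\qquad |\det DS_T|_{E^c}|>2,\qquad \|(DS_T|_{E^c})^{-1}\|<e^{rT}. \tag{2}$$
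The last inequality only names a rate. A cone field around $E^c$ extends to a neighbourhood of the attractor, and volumes in it expand. So every point of the open basin satisfies
$$\liminf_{t\to\infty}t^{-1}\log\|DS_t\|\ge \frac{\log 2}{T\dim E^c}.$$
In particular the basin contains no stable steady state and no stable cycle.

**Theorem.** *Fix integers $N\ge50$, $l\ge1$, $M\ge0$, and $0<\delta<1$. There are a nonempty open set $\mathcal F$ of forces within distance $\delta$ of $2\sin y$, and constants $\nu_0,\chi>0$, such that the following hold for all $f\in\mathcal F$, $0<\nu<\nu_0$ and $-1\le m\le M$.*

*(i) The NS equations have a pseudohyperbolic attractor $\mathcal A_\nu$. Every trajectory in its basin has top Lyapunov exponent at least $\chi\nu$.*

*(ii) Fix $Q_m$ at any value between its minimum and its maximum on $\mathcal A_\nu$. Then the GNS equations have a pseudohyperbolic attractor with the same lower bound on the exponent. At every point of this attractor, $|\beta_{l,m}/\nu-1|<\delta$.*

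*(iii) Let $\mu$ be any invariant probability measure on $\mathcal A_\nu$, and $\mu'$ any probability measure on any level set of $Q_m$. Then $\operatorname{Var}_\mu Q_m\ge\chi\,\mu(Q_m)^2$. Moreover, if $s_k,s'_k$ are the standard deviations of $|\omega_k|^2$ under $\mu,\mu'$, then either $s'_{(0,1)}<\delta s_{(0,1)}$, or $s'_k>s_k/\delta$ for some $k$.*

On $\mathcal A_\nu$ the vorticity is of order $\nu^{-1}$, so the Reynolds number is of order $\nu^{-2}$.

## 3 Description of the method

After replacing $\omega$ by $\omega/\nu$ and $t$ by $t/\nu$, the NS equations read
$$\dot\omega=\nu^{-2}B(\omega)+f-\Lambda\omega. \tag{3}$$
We look for motions near a family of exact travelling waves of the truncated Euler equations. The force locks the wave speed at zero. The remaining slow motion is a linear system with one quadratic nonlinearity, whose coefficients we can prescribe through $f$. We first show that such a system can be robustly chaotic. We then find a base flow for which all the fast motions are damped.

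### 3.1 Persistence

**Lemma 1.** *Let $S_t$ have a pseudohyperbolic attractor of type $r$, and let $r_1>r$. Take $T$ large and a small trapping neighbourhood. Consider a family of flows in variables $(\sigma,\zeta)$, with $\sigma$ in this neighbourhood and $\zeta$ in a closed ball whose radius may vary. Suppose that their time-$T$ maps send the $\zeta$-ball into its interior, have $\sigma$-component $S_T\sigma+o(1)$, and have derivative*
$$\begin{pmatrix}DS_T+o(1)&O(1)\\ o(1)&\mathsf M\end{pmatrix},\qquad \|\mathsf M\|\le e^{-r_1T}.$$
*Then, far enough along the family, they have pseudohyperbolic attractors of type $r$ with the same $T$ and $\dim E^c$. The $\sigma$-projections of these attractors eventually lie in any given neighbourhood of the original one.*

*Proof.* Choose $T$ so that (2) holds and $e^{(r-r_1)T}<\frac12$. Multiplying the norm of $\zeta$ by a large constant makes the upper right block small. The derivative is then close to a block diagonal map with respect to $E^c\oplus(E^s\oplus\{\zeta\})$, and this map satisfies (2). The cone criterion [19, App. B] gives a nearby invariant splitting, and the strict inequalities persist. The attractor and the splitting of the time-$T$ map are invariant under the flow, which commutes with that map. The last claim is upper semicontinuity of attractors. ∎

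The lemma covers $C^1$-small perturbations, where $\zeta$ is absent. It also covers fast–slow systems
$$\dot\sigma=\mathcal X(\sigma,\zeta)+O(\epsilon),\qquad \epsilon\dot\zeta=H(\zeta-h(\sigma))+O(\epsilon),$$
where the constant matrix $H$ has spectrum in $\operatorname{Re}<0$. For these, use the variable $\zeta-h(\sigma)$ in a ball of radius $O(\epsilon)$.

We say that a function *oscillates* on an attractor if, along every orbit, its variance over time windows of some fixed length is bounded below by a positive constant. This bounds its variance under every invariant measure. The property passes to the approximations just described, since orbits are uniformly close over bounded times.

### 3.2 A Lorenz attractor with one nonlinearity

We use the following published result. The Lorenz system
$$\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3$$
has a robustly transitive attractor [17], symmetric under $(x_1,x_2)\mapsto-(x_1,x_2)$. This attractor is singular hyperbolic [18], which means that (2) holds with $\dim E^s=1$ and $\dim E^c=2$.

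**Lemma 2.** *There are a real $8\times8$ matrix $\mathbf L$ and vectors $\mathbf b,\mathbf c$ such that*
$$\dot\xi=\mathbf L\xi+\mathbf b\,u^2,\qquad u=\mathbf c\cdot\xi, \tag{4}$$
*has a pseudohyperbolic attractor on which $u$ oscillates. The pair $(\mathbf L,\mathbf c)$ is observable: no eigenvector of $\mathbf L$ is annihilated by $\mathbf c$.*

*Proof.* Let $z_0$ be a root of $z_0^2+7z_0-2=0$. Take real variables $z,h$ and complex variables $\mathsf A,\mathsf B,\mathsf C$. Put $u=z+2\operatorname{Re}(\mathsf A+\mathsf C)$ and $W=u^2-2(z_0+1)\mathsf A$, and consider
$$\epsilon\dot z=(2z_0-6)z+\tfrac{104}3h-u^2,\qquad \dot h=-\tfrac83h+z,\qquad \epsilon(\dot{\mathsf C}-2iK\mathsf C)=u^2-2z_0\mathsf C,$$
$$\dot{\mathsf A}-iK\mathsf A=\mathsf B+\epsilon^{-1}W,\qquad \dot{\mathsf B}-iK\mathsf B=-11\mathsf B+270\mathsf A+\epsilon^{-2}(1-11\epsilon)W .$$
This has the form (4). Each diagonal block of $\mathbf L$ is observable. For large $K$ the complexified blocks have disjoint spectra, so the whole pair is observable.

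Remove the rotations $e^{iKt}$ from $\mathsf A,\mathsf B$ and $e^{2iKt}$ from $\mathsf C$, and average over time. This replaces $u^2$ by

- $z^2+2|\mathsf A|^2+2|\mathsf C|^2$ in the $z$-equation,
- $2z\mathsf C+\mathsf A^2$ in the $\mathsf C$-equation,
- $2z\mathsf A+2\mathsf C\bar{\mathsf A}$ in $W$.

In the averaged system substitute
$$z=z_0+\epsilon^2\hat z,\qquad h=\tfrac38z_0+\epsilon^2\hat h,\qquad \mathsf C=(1+\epsilon^2\hat c)e^{2i\phi},$$
$$\mathsf A=\epsilon(x_1+i\epsilon\hat x)e^{i\phi},\qquad \mathsf B=\epsilon(w+i\hat w)e^{i\phi}.$$
Up to errors $O(\epsilon)$ on the right-hand sides, we obtain
$$\dot x_1=w,\qquad \dot w=-11w+270x_1+2(\hat z+\hat c)x_1,\qquad \dot{\hat h}=-\tfrac83\hat h+\hat z,\qquad \dot\phi=0,$$
$$\epsilon\dot{\hat z}=-6\hat z-4\hat c+\tfrac{104}3\hat h-2x_1^2,\qquad \epsilon\dot{\hat c}=2\hat z+x_1^2,\qquad \epsilon\dot{\hat x}=\hat w-4\hat x,\qquad \epsilon\dot{\hat w}=-4\hat x .$$
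The fast matrix has eigenvalues $-2,-4,-2,-2$. On the slow manifold,
$$\hat z=-\tfrac12x_1^2,\qquad 2(\hat z+\hat c)=-\tfrac12x_1^2+\tfrac{52}3\hat h.$$
With $x_2=x_1+w/10$ and $10x_3=\frac12x_1^2-\frac{52}3\hat h$, the slow system is exactly the Lorenz system together with $\dot\phi=0$.

The product of the Lorenz attractor with the $\phi$-circle is pseudohyperbolic, once $\partial_\phi$ is added to $E^c$. Our substitution is two-to-one, and its deck transformation is the Lorenz symmetry combined with $\phi\mapsto\phi+\pi$. Lemma 1 therefore gives a pseudohyperbolic attractor of the averaged system for a fixed small $\epsilon$.

Now let $K\to\infty$ through multiples of $2\pi/T$. The averaging theorem [20], applied also to the variational equation, shows that the time-$T$ map of the original system converges in $C^1$ to that of the averaged one. Lemma 1 applies again. Finally, $u=z_0+2\cos(2Kt+2\phi)+O(\epsilon)+o(1)$ with $\phi$ slowly varying, so $u$ oscillates. ∎

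### 3.3 The base flow

Let $U(y)=\sum_{0<|n|\le N}U_ne^{iny}$ be a shear velocity, with vorticity $-\partial_yU$. Call the modes with $k_x=j$ *column $j$*. On this column, the linearization of $B$ at the shear is $-ijT_j(U)$, where
$$T_j(U)_{pq}=U_{p-q}\Big(1-\frac{(p-q)^2}{j^2+q^2}\Big),\qquad |p|,|q|\le N .$$
For real $U$, the operator $T_j$ maps real functions of $y$ to real functions. A simple eigenvalue, with right and left eigenvectors normalized by $\varphi^*\!\cdot\varphi=1$, has *damping* $\varphi^*\!\cdot\Lambda\varphi$.

Put $U_*=2\cos y$. Let $V_o$ be the space of real shears with odd harmonics only, and $V\subset V_o$ the subspace of cosine series. For $U\in V_o$, the matrix $T_j$ anticommutes with $\operatorname{diag}((-1)^q)$. Hence
$$\det(\mu-T_j)=\mu\,P_j(\mu^2;U),\qquad \deg P_j=N,$$
and opposite eigenvalues have equal damping.

**Proposition 3.** *Every neighbourhood of $U_*$ contains a nonempty open subset $\mathcal O$ of $V$ with the following property. Arbitrarily near each $U_1\in\mathcal O$ there is a real shear $U_0$ such that:*

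*(a) each $T_j$, $1\le j\le N$, has real simple spectrum, with all dampings above $\frac12$;*

*(b) $T_N$ has the eigenvalue $0$, and no two of its other eigenvalues have sum zero;*

*(c) for $1\le j<N$, $T_j$ is invertible, and $j\mu+(N-j)\mu'\ne0$ for all $\mu\in\operatorname{spec}T_j$ and $\mu'\in\operatorname{spec}T_{N-j}$.*

*Proof. Step 1: property (a).* We have $T_j(U_*)=\mathsf J\mathsf K$, where $\mathsf J$ is the adjacency matrix of a path and $\mathsf K=\operatorname{diag}(1-1/(j^2+q^2))$. For $j\ge2$, $\mathsf K$ is positive, so $T_j$ is similar to a Jacobi matrix and has real simple spectrum. Also $\varphi^*\propto\mathsf K\varphi$, so each damping is a convex combination of eigenvalues of $\Lambda$ and is at least 1.

For $j=1$ and $U\in V$, split $T_1$ into its sine and cosine blocks. At $U_*$ the sine block is of the same Jacobi type, on $q=1,\dots,N$. The cosine block kills the constants and induces that same matrix on the quotient. The eigenvalues that are simple within a block again have damping at least 1. Two degeneracies remain, and we lift them by taking
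$$U=U_*+2t(\cos3y+s\cos5y).$$

First, each nonzero eigenvalue $\mu$ occurs in both blocks. Define $\vartheta_0=0$, $\vartheta_1=1$ and $\vartheta_{p+1}=\mu(1+p^{-2})\vartheta_p-\vartheta_{p-1}$. The left eigenvectors are the even and odd extensions of $\vartheta$. The right eigenvectors are these divided by $\mathsf K$, with entry $2/\mu$ at $q=0$ in the even case. Under a perturbation by $2\cos ny$, the difference of the two first-order shifts is therefore a nonzero multiple of
$$O_n=\frac{(1-n^2)\vartheta_n}{\mu}+\sum_{\substack{p+q=n\\p,q\ge1}}\vartheta_p\vartheta_q\frac{1+q^2-n^2}{q^2}.$$
One finds $O_3=8/\mu-36\mu$, which vanishes only if $\mu^2=2/9$. In that case
$$\vartheta_2=2\mu,\qquad \vartheta_3=-\tfrac49,\qquad \vartheta_4=-\tfrac{202}{81}\mu,\qquad \vartheta_5=-\tfrac{421}{2916},$$
so every term of $O_5/\mu$ is positive. Thus a small $s\neq0$ splits all these pairs.

Second, for odd $N$ the cosine block has a double zero eigenvalue. Its $q=0$ column is $t$ times a combination of $\cos3y$ and $s\cos5y$, with nonzero coefficients. At $t=0$ the other columns are independent, and they are annihilated by a covector with entries $\pm1$ on all odd $q$. So for small $s$ the determinant is $Ct+O(t^2)$ with $C\ne0$. For one sign of $t$, the double zero splits into a real pair of opposite eigenvalues. Their dampings are equal. Their sum tends to the trace of $\Lambda$ compressed to the generalized kernel, which is at least 2.

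Thus (a) holds at points of $V$ arbitrarily near $U_*$. It is an open condition on real shears, and this gives $\mathcal O$.

*Step 2: for $j\ge N/2$, the polynomial $P_j(x;U)$ is irreducible over $\mathbb C$, in $x$ and the odd coefficients $U_n$.* Suppose it has a factor, which we may take monic of degree $k$ in $x$, with $1\le k\le N/2$.

Take $\rho\in\{5,6\}$, put $w=\lfloor N/\rho\rfloor$, and write $N=aw+b(w+1)$ with $a+b=\rho$. Restrict to $U_1=1$, $U_{1-2w}=t_1$, $U_{-1-2w}=t_2$, with all other coefficients zero. The matrix $T_j$ is then Hessenberg. Its characteristic polynomial is a sum over tilings of $[-N,N]$ by intervals of lengths $1$, $2w$ and $2w+2$. So $P_j$ and its factors are weighted homogeneous, with weights $1,w,w+1$ for $x,t_1,t_2$.

Since $2w+1<j$, all the numerical factors in the matrix entries are positive. Hence the monomial $t_1^at_2^b$ occurs in $P_j$ with nonzero coefficient. Our factor therefore contains a monomial $t_1^{a'}t_2^{b'}$ of weight $k$, with $a'\le a$ and $b'\le b$. With $i_\rho=a'+b'\ge1$, this gives
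$$|k-i_\rho N/\rho|=|b'a-a'b|/\rho\le\rho/4 .$$
If $i_\rho=1$, the bound improves to $1-1/\rho$. Since $k\le N/2$, we have $i_5\le2$ and $i_6\le3$. If $i_5=i_6=1$, then $N/30\le\frac45+\frac56$, so $N\le49$. Otherwise $|i_5/5-i_6/6|\ge1/15$, so $N/15\le11/4$. Both contradict $N\ge50$.

*Step 3: the nonzero eigenvalues.* For $j\ne N/2$, compare the monic polynomials $j^{2N}P_j(x/j^2)$ for the indices $j$ and $N-j$. They differ, because at $U_*$ the coefficient of $x^{N-1}$ is $-j^2\sum_q\mathsf K_q\mathsf K_{q+1}$, which is strictly monotone in $j$. One of them is irreducible, so their resultant is a nonzero polynomial on $V_o$.

Let $\partial_n$ denote the derivative along $2\cos ny$, and put
$$\mathbf e(U)=(\partial_4\det T_N)\,2\cos2y-(\partial_2\det T_N)\,2\cos4y .$$
This vector is tangent to $\{\det T_N=0\}$. For $U\in V_o$, the derivative $\partial_{\mathbf e}\det(\mu-T_j)$ is even in $\mu$, by conjugation with $\operatorname{diag}((-1)^q)$. It has degree at most $N-1$ in $\mu^2$.

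For $j\in\{N,N/2\}$ this derivative is not identically zero. Indeed, its coefficient of $\mu^{2N-2}$ is $-\frac13\partial_{\mathbf e}\operatorname{tr}T_j^3$. At $U_*$ we have $\partial_2\operatorname{tr}T_j^3>0$ and $\partial_4\operatorname{tr}T_j^3=0$, while $\partial_4\det T_N\ne0$ by (5) below. By Step 2, the derivative is therefore coprime to $P_j$.

Choose $U_2\in V_o$ near $U_1$ at which none of these resultants vanishes. At $U_2$, the nonzero eigenvalues satisfy (c) for $j\ne N/2$. For $j\in\{N,N/2\}$, each pair $\pm\mu$ has equal and nonzero derivatives along $\mathbf e$.

*Step 4: the zero eigenvalues.* Let $c_j(U)$ be the eigenvalue that vanishes on $V_o$. Its derivatives along cosines can be computed in the cosine block if $N$ is even, and in the sine block if $N$ is odd. In that block the zero eigenvalue is simple even at $U_*$. Its left eigenvector there alternates between $\pm1$ on $q\equiv N\pmod 2$ and vanishes elsewhere. For even $n$ this gives
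$$\partial_nc_j(U_*)=C_j(-1)^{n/2}F_n(j),\qquad F_n(j)=\sum_{\substack{-N\le q\le N-n\\ q\equiv N\ (2)}}\Big(1-\frac{n^2-1}{j^2+q^2-1}\Big), \tag{5}$$
with $C_j>0$. The exception is $j=1$ with $N$ even, where $F_n(1)$ is replaced by $1-n^2$. Note that $F_n(N)>0$, and that $F_4(N)<F_2(N)$.

Up to a nonzero factor, $\mathbf e(U_*)=F_4(N)\cos2y+F_2(N)\cos4y$. For $j<N$, the derivative of $c_j$ along this vector is a positive multiple of
$$3F_4(N)\Delta_2-15F_2(N)\Delta_4,\qquad \Delta_n=\sum_q\Big(\frac1{j^2+q^2-1}-\frac1{N^2+q^2-1}\Big)>0,$$
with $q$ in the same range as in (5). In the exceptional case, put $\Delta_2=\Delta_4=1$. The sum $\Delta_2$ has one more term than $\Delta_4$, at $q=N-2$, and this term equals the one at $q=2-N$. So $\Delta_2\le2\Delta_4$, and the derivative is negative for every $j<N$. By continuity, these derivatives have a common sign at $U_2$ as well.

Now move a short distance from $U_2$ inside the smooth hypersurface $c_N=0$, in the direction $\mathbf e$. All the $c_j$ with $j<N$ become nonzero with the same sign, and the pairs $\pm\mu$ of Step 3 acquire nonzero sums. The resulting shear $U_0$ satisfies (a)–(c). ∎

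### 3.4 The Reynolds stress

Let $\varphi$ be the real null vector of $T_N(U)$. Put $G=(N^2-\partial_y^2)^{-1}$, with eigenvalues $G_p=1/(N^2+p^2)$. Define
$$S_U\eta=\Pi_0(\varphi\,G\eta-\eta\,G\varphi),$$
where $\Pi_0$ keeps the harmonics $1\le|n|\le N$. Note that $S_U\varphi=0$.

**Lemma 4.** *For $U$ in a dense subset of $\mathcal O$, the range of $S_U$ contains $\cos ny$ for every even $n$ with $2\le n\le N$. At $U_*$, the range contains a vector $m_3\in V$ whose $\cos y$ coefficient $m_{3,1}$ is nonzero.*

*Proof.* Let $\mathcal P$ be spanned by $\cos py$ with $p$ even if $N$ is even, and by $\sin py$ with $p$ odd if $N$ is odd. For $U\in V$, $T_N$ maps $\mathcal P$ into a space whose dimension is smaller by one. So $\varphi\in\mathcal P$ can be taken to be the vector of maximal minors, which is polynomial in $U$. The operator $S_U$ maps $\mathcal P$ into the even cosines. It suffices to find one $U\in V$ at which this map is onto.

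For odd $N$, take $U=2\cos Ny$. The rank of $T_N$ on $\mathcal P$ is maximal, $\varphi=\sin Ny$, and
$$S_U\sin py=\tfrac12(G_p-G_N)\cos(N-p)y\qquad(p<N).$$
So the map is onto.

For even $N$, take $U=2\cos(N-1)y$ and put $E_q=1-(N-1)^2G_q>0$. The rank is again maximal, and $\varphi=E_N^{-1}\cos Ny-E_{N-2}^{-1}\cos(N-2)y$. Then
$$S_U\cos py=\Pi_0\big[(a_N(p)\cos Ny-a_{N-2}(p)\cos(N-2)y)\cos py\big],\qquad a_q(p)=G_p\frac{q^2-p^2}{q^2+2N-1}.$$
The values $p=N-2,\dots,4$ yield $\cos2y,\dots,\cos(N-4)y$ in triangular fashion. The values $p=0,2$ yield the last two harmonics, because their determinant is proportional to $a_N(0)a_N(2)-a_{N-2}(0)a_{N-2}(2)>0$.

For the second claim, take $\eta_3=\cos(N-1)y$ if $N$ is even and $\eta_3=\sin(N-1)y$ if $N$ is odd. Put $m_3=S_{U_*}\eta_3\in V$. In terms of the top two cosine or sine coefficients of $\varphi$,
$$2m_{3,1}=\varphi_N(G_{N-1}-G_N)+\varphi_{N-2}(G_{N-1}-G_{N-2}).$$
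Since $\varphi_N\varphi_{N-2}<0$, the two terms have the same sign. ∎

### 3.5 Travelling waves and the locked equation

Fix $U_0$ as in Proposition 3, and put $\omega_0=-\partial_yU_0$ and $q_0=Q_m(\omega_0)$. We treat NS and GNS together, in the form
$$\dot\omega=\nu^{-2}\mathfrak B(\omega)+\mathfrak F(\omega). \tag{6}$$
For NS, $\mathfrak B=B$ and $\mathfrak F=f-\Lambda\omega$. For GNS,
$$\mathfrak B=B-\frac{\langle A^m\omega,B\rangle}{Q_{l+m}}\Lambda\omega,\qquad \mathfrak F=f-\frac{\langle A^m\omega,f\rangle+\frac12(Q_m-q_0)}{Q_{l+m}}\Lambda\omega .$$
In the second case $\dot Q_m=-(Q_m-q_0)$. On the level set $Q_m=q_0$, Eq. (6) is the rescaled GNS equation whose unscaled constraint is $Q_m=\nu^{-2}q_0$.

In both cases, $\mathfrak B$ commutes with translations in $x$, anticommutes with the reflection $x\mapsto-x$, and satisfies $D\mathfrak B(\omega_0)=DB(\omega_0)$.

Because column $2N$ is truncated, fields of the form $-\partial_yU+2\operatorname{Re}(\xi(y)e^{iNx})$ are invariant under $\dot\omega=B(\omega)$. They evolve by
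$$\dot\xi=-iNT_N(U)\xi,\qquad \dot U=2N\,\Pi_0\operatorname{Im}(\bar\xi\,G\xi). \tag{7}$$
Write $c=c_N(U)$, and let $\varphi_U$ be the corresponding real eigenfunction. For $X=(U,Z)$ near $X_0=(U_0,0)$, put
$$\Phi(X)=-\partial_yU+2\varphi_U\operatorname{Re}(Ze^{iNx}).$$
By (7), $\mathfrak B(\Phi)=B(\Phi)=-c\,\partial_x\Phi$. These fields form a manifold of travelling waves, of dimension $2N+2$.

Differentiating the last identity shows that $D\mathfrak B(\Phi)+c\,\partial_x$ is nilpotent on the tangent space of the manifold. By Proposition 3, its other eigenvalues stay away from zero. Let $\mathsf P(X)$ be their spectral projection, and $E(X)$ its range. We use the coordinates
$$\omega=\Phi(X)+\mathsf P(X)n,\qquad n\in E(X_0).$$
They respect translations and the reflection. In them, (6) becomes
$$\dot X=\nu^{-2}\big[(0,-iNcZ)+O(|n|^2)\big]+Y(X)+O(|n|),\qquad \dot n=\nu^{-2}\big[L(X)n+O(|n|^2)\big]+e(X,n). \tag{8}$$
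Here $Y=\pi(X)\mathfrak F(\Phi(X))$, where $\pi(X)$ is the projection onto the tangent space along $E(X)$.

**The operator $L(X)$ is smoothly diagonalizable, with nonzero imaginary spectrum.** It commutes with translation by $2\pi/N$, so it preserves each class of columns modulo $N$. By (a)–(c), its eigenvalues within each class are simple, imaginary and nonzero at $X_0$. For real $Z$, reflection composed with complex conjugation preserves each class and anticommutes with $L$. The simple eigenvalues therefore stay imaginary. Complex $Z$ reduces to real $Z$ by a translation.

**The force.** Let $T=T_N(U_0)$, let $\varphi,\varphi^*$ be its null vectors, and let $\gamma$ be their damping. Put $S=S_{U_0}$ and $\ell=\nabla c(U_0)$. Given real $\eta_1,\eta_2$, set $m_i=-2S\eta_i$ and
$$f=\Lambda\omega_0+\lambda^3\partial_ym_2+2\operatorname{Re}\big[(\lambda^2\gamma\varphi+\lambda T(\eta_2+i\eta_1))e^{iNx}\big]. \tag{9}$$

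**Lemma 5.** *Put $U=U_0+\lambda^3v$ and $Z=\lambda^2Re^{i\theta}$. As $\lambda\to0$, we have $c/\lambda^3\to\ell\cdot v$. For NS, the field $Y$ converges, smoothly on compact sets with $R>0$, to*
$$\dot v=-\Lambda v+m_1R\sin\theta+m_2(R\cos\theta-1),\qquad \dot R=\gamma(\cos\theta-R),\qquad \dot\theta=-\gamma R^{-1}\sin\theta. \tag{10}$$
*For GNS, a multiple of $\Lambda U_0$ is added to $\dot v$. It is fixed by the condition $\langle A^{m+1}U_0,\dot v+v\rangle=0$.*

*Proof.* Consider NS first. Linearize (7) at $(U_0,\varrho\varphi)$, with $\varrho$ real, and write $\delta\xi=p+iq$. Then $\dot p=NTq$ and $\delta\dot U=2N\varrho\,Sq$.

Let $T^{-1}$ be the inverse of $T$ on $\ker\varphi^*$, extended by zero on $\varphi$. The linear map
$$\mathcal Y=\delta U-2\varrho\,ST^{-1}p$$
vanishes on the range of $DB$, hence on $E(X)$. On tangent vectors it equals $\delta U+O(\varrho^2)$. At $Z=0$, the $U$-component of $\pi$ is just the shear component. So, for a vector $F$ with shear and column-$N$ components $F_U$ and $F_\xi$,
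$$\pi_UF=F_U-2ST^{-1}\operatorname{Re}(\bar ZF_\xi)+O(|X-X_0|^2|F|),\qquad \pi_ZF=\varphi^*\!\cdot F_\xi+O(|X-X_0||F|).$$
For the force (9),
$$F_U=-\lambda^3(\Lambda v+m_2),\qquad F_\xi=\lambda T(\eta_2+i\eta_1)+\lambda^2\gamma\varphi-Z\Lambda\varphi_U.$$
Substitution gives (10), with errors $O(\lambda)$ that are smooth in all the variables.

For GNS, $\mathfrak F$ differs from $f-\Lambda\omega$ by $O(\lambda^3)\Lambda\omega$. At the point used above, each vector of $E(X)$ has the form $\delta\omega-\langle A^m\omega,\delta\omega\rangle\Lambda\omega/Q_{l+m}$, with $\delta\omega$ in the range of $DB$. The scalar product here is $O(\varrho)|\delta\omega|$. So the first-order expansion of $\pi_U$ is unchanged modulo the line spanned by $\Lambda U_0$.

Finally, $E(X)$ is tangent to the level set of $Q_m$, so $\dot Q_m=-(Q_m-q_0)$ holds along $Y$. Since
$$Q_m(\Phi)=q_0+2\lambda^3\langle A^{m+1}U_0,v\rangle+O(\lambda^4),$$
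this fixes the remaining multiple. ∎

By (5), we may use $c$ as a coordinate in place of the $\cos2y$ coefficient of $v$. Let $\sigma$ consist of $R$ and the other coefficients of $v$. Where $\partial_\theta Y_c>0$, solve $Y_c=0$ at $c=0$ for $\theta=\Theta(\sigma)$. The *locked equation* is
$$\dot\sigma=\mathcal X(\sigma):=Y_\sigma(\sigma,\Theta(\sigma),0).$$
We also put
$$d=\operatorname{div}Y-\operatorname{div}\mathcal X=\partial_\theta Y_\theta+\partial_cY_c-\partial_\sigma\Theta\cdot\partial_\theta Y_\sigma .$$
For $\lambda=0$, these objects are defined from the limit field of Lemma 5, with $\ell\cdot v$ in place of $c$.

### 3.6 Small viscosity

**Proposition 6.** *Suppose that, for $\lambda=0$, the locked equation has a pseudohyperbolic attractor of type $\frac18$ on which $R>0$, $\partial_\theta Y_c>0$ and $d<-1$. Take $\lambda$ small, then $f$ in a small neighbourhood of (9), and then $\nu$ small. Then (6) has a pseudohyperbolic attractor of type $\frac18$. On it, $|n|=O(\lambda\nu^2)$, and the motion approximates the locked motion uniformly over bounded times. The time $T$ in (2) does not depend on $\nu$ or $f$.*

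*Proof.* By Lemmas 1 and 5, the hypotheses persist for small $\lambda$ and nearby $f$. Fix such a $\lambda$. Put $c=\nu s$ and $n=\nu^2z$. Then (8) reads
$$\dot\sigma=Y_\sigma+O(\nu^2),\qquad \dot\theta=-Ns/\nu+Y_\theta+O(\nu^2),\qquad \dot s=Y_c/\nu+O(\nu),$$
$$\nu^2\dot z=Lz+e(X,0)+\nu^2\big(\partial_ne\,z+\mathsf Q[z,z]\big)+O(\nu^4).$$
Here $\mathsf Q$ is a quadratic form depending smoothly on $X$. Each remainder is the stated power of $\nu$ times a smooth function.

*Approximately invariant graphs.* The velocities of $\sigma,\theta,s$ are $O(\nu^{-1})$. So the invariance equation for a graph $z=z_\nu(\sigma,\theta,s)$ can be solved order by order in $\nu$, by inverting $L$. The leading term is $z_0=-L^{-1}e(X,0)=O(\lambda)$. We stop when the defect in $\dot z$ is $O(\nu^6)$.

On this graph we construct, in the same way and with the same defect, a graph $(\theta,s)=(\Theta(\sigma),0)+O(\nu)$. This time the matrix to be inverted is
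$$J=\begin{pmatrix}0&-N\\ \partial_\theta Y_c&0\end{pmatrix}.$$
Let $\zeta$ and $w$ be the deviations from the two graphs. Then
$$\begin{aligned}\dot\sigma&=\mathcal X(\sigma)+O(\nu+|w|+|\zeta|),\\ \dot w&=(\nu^{-1}J+C(\sigma))w+O(\nu|w|+\nu|\zeta|+\nu^{-1}|w|^2+\nu^6),\\ \dot\zeta&=(\nu^{-2}L(X)+D)\zeta+O(\nu|\zeta|+|\zeta|^2+\nu^6).\end{aligned} \tag{11}$$
Here $D=\partial_ne+2\mathsf Q[z_0,\cdot]$. The diagonal entries of $C$ are $\partial_\theta Y_\theta-\partial_\sigma\Theta\cdot\partial_\theta Y_\sigma$ and $\partial_cY_c$, so $\operatorname{tr}C=d$.

We work in the tube $|w|,|\zeta|=O(\nu^5)$. There $\dot\sigma$ and $\dot\theta$ are bounded uniformly in $\lambda$ as $\nu\to0$, so $\dot X=O(\lambda^2)$.

*Damping of $w$.* Put $g=\partial_\theta Y_c/N$ and $\tilde w=g^{1/4}w_1+ig^{-1/4}w_2$. This change of variables has constant Jacobian. The linear part of the $w$-equation therefore becomes
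$$(iN\sqrt g/\nu+C_1)\tilde w+C_2\bar{\tilde w},\qquad \operatorname{Re}C_1=d/2<-\tfrac12.$$
A substitution $\tilde w\mapsto\tilde w+\nu k(\sigma)\bar{\tilde w}$ removes $C_2$, up to terms $O(\nu)$.

*Damping of $\zeta$.* Pass to the smooth eigenbasis of $L(X)$, with eigenvalues $i\Omega_a(X)$. The linear part becomes $i\nu^{-2}\Omega+D_0+O(\lambda)$. Here $D_0$ is the matrix of $-\Lambda$ compressed to $E(X_0)$, in the eigenbasis at $X_0$. To see this, note that $z_0=O(\lambda)$, that $\partial_ne$ differs from this compression by $O(\lambda)$, and that the motion of the basis contributes $O(|\dot X|)$. The extra rank-one term of the GNS field is a shear at $X_0$, so it does not enter $D_0$.

The diagonal entries of $D_0$ are minus the dampings, and so are below $-\frac12$. Its off-diagonal entries connect only modes of the same column, whose frequencies are distinct. They are removed by the substitution $I+\nu^2\mathsf k$, where $\mathsf k_{ab}=i(D_0)_{ab}/(\Omega_a-\Omega_b)$ on these pairs and $\mathsf k_{ab}=0$ otherwise.

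*Conclusion.* In the new variables, the Hermitian part of the linear system for $(w,\zeta)$ is at most $-\frac13$, for small $\lambda$ and $\nu$. Hence $\varsigma=|(w,\zeta)|$ satisfies $\dot\varsigma\le-0.3\,\varsigma+O(\nu^6)$, and the ball $\varsigma\le\nu^5$ is trapping.

In the variational equation, derivatives of the large coefficients in (11) are multiplied by $w$ or $\zeta$, so they contribute $O(\nu^3)$. The time-$T$ map thus has the block form of Lemma 1, with $r_1=\frac14$. All estimates are uniform for $f$ in a small closed ball. ∎

## 4 Proofs: chaos, equivalence conjecture and fluctuation formula

We choose the parameters in this order: the system (4); two small numbers $\kappa$ and $a$; the shears $U_1$ and $U_0$; then $\lambda$, the set $\mathcal F$, and $\nu_0$.

**The locked equation at $U_*$.** First consider (10) with the values of $\ell$ and $\gamma$ at $U_*$, treating $m_1,m_2$ as free vectors. The functional $\ell$ vanishes on odd harmonics, because $c=0$ on $V_o$. It vanishes on sines, by reflection in $y$. By (5), it is nonzero on each of $\cos2y,\cos4y,\dots,\cos18y$. Let $\mathcal C$ be the span of these nine functions.

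By partial fractions, there is $m_0\in\mathcal C$ such that
$$\ell\cdot(s+\Lambda)^{-1}m_0=\frac{\det(s-\kappa\mathbf L)}{\prod_{n=2,4,\dots,18}(s+n^{2l})}. \tag{12}$$
In particular $\ell\cdot m_0=1$. On the 8-dimensional space $\mathcal C\cap\ker\ell$, consider the operator
$$v\mapsto-\Lambda v+m_0u,\qquad u=\ell\cdot\Lambda v.$$
By (12), its characteristic polynomial is that of $\kappa\mathbf L$. It is observable from $u$, since an eigenvector with $u=0$ would be an eigenvector of $\Lambda$ in $\mathcal C\cap\ker\ell$, and there is none.

Two observable pairs with the same characteristic polynomial are linearly conjugate. So there are coordinates $\xi$ on $\mathcal C\cap\ker\ell$ in which the operator is $\kappa\mathbf L$ and $u=\mathbf c\cdot\xi$. Let $\hat m$ be the vector with coordinates $-\kappa\mathbf b$, and choose
$$m_1=m_0+m_3,\qquad m_2=\hat m/a .$$

Put $v=a\hat v$, $R\sin\theta=au$ and $R=1+a^2\varrho$. The locking condition $\ell\cdot\dot v=0$ gives $u=\ell\cdot\Lambda\hat v$, and $\partial_\theta Y_c=R\cos\theta>0$. As $a\to0$, the locked equation converges in $C^1$ to
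$$\dot{\hat v}=-\Lambda\hat v+m_1u+\hat m\,(\varrho-u^2/2),\qquad \dot\varrho=-\gamma(\varrho+u^2/2),\qquad \ell\cdot\hat v=0. \tag{13}$$

The subspace $\hat v\in(\mathcal C\cap\ker\ell)\oplus V$ is invariant. Write $v_V$ for the component in $V$. In the time $\tau=\kappa t$, the equations on this subspace are
$$\xi_\tau=\mathbf L\xi+\mathbf b\,(u^2/2-\varrho),\qquad \kappa\varrho_\tau=-\gamma(\varrho+u^2/2),\qquad \kappa(v_V)_\tau=-\Lambda v_V+m_3u .$$
This is a fast–slow system whose slow equation is (4). For small $\kappa$, Lemmas 1 and 2 give a pseudohyperbolic attractor. In the time $t$ it is of type $\frac18$. On it, the $\cos y$ coefficient of $\hat v$ is $m_{3,1}u+O(\kappa)$, which oscillates.

The other Fourier coefficients of $\hat v$ decay freely at rates at least 1. So Lemma 1 extends the attractor to all of (13), and then to small $a>0$.

It remains to check the sign of $d$. The divergence of (10) tends to $-\operatorname{tr}\Lambda-2\gamma$ as $a\to0$. The divergence of (13) is $-\operatorname{tr}\Lambda+\ell\cdot\Lambda m_0-u\,\ell\cdot\Lambda\hat m-\gamma$. Expanding (12) at $s=\infty$ gives $\ell\cdot\Lambda m_0=\sum_{n=2,4,\dots,18}n^{2l}+\kappa\operatorname{tr}\mathbf L$. Also $\ell\cdot\Lambda\hat m=-\kappa\,\mathbf c\cdot\mathbf b$. Therefore
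$$d=-\gamma-\sum_{n=2,4,\dots,18}n^{2l}+O(\kappa)+o(1)<-2 .$$

For GNS at $U_*$, Lemma 5 changes only the equation for the $\cos y$ coefficient $v_1$, which becomes $\dot v_1=-v_1$. This coefficient enters no other equation. So the same conclusions hold for each $m$, except that $v_1$ vanishes on the attractor.

**Proof of (i) and (ii).** By Lemma 4, we can choose $U_1\in\mathcal O$ near $U_*$, and $\eta_1,\eta_2$, such that
$$-2S_{U_1}\eta_1=m_0+S_{U_1}\eta_3,\qquad -2S_{U_1}\eta_2=\hat m/a .$$
Then we choose $U_0$ near $U_1$ by Proposition 3. The data $(\ell,\gamma,m_1,m_2,U_0)$ are now as close as we wish to those just used. By Lemma 1, the hypotheses of Proposition 6 hold for NS and for the finitely many GNS systems.

The force (9) is close to $-\partial_yU_*=2\sin y$. Let $\mathcal F$ be a small ball around it. Proposition 6 gives the attractors. Returning to the original time multiplies Lyapunov exponents by $\nu$, and (i) follows.

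For GNS, $Q_m-q_0$ decays at rate 1, so the attractor lies in the level set $Q_m=q_0$. Vectors in $E^c$ grow in backward time at a rate below $\frac18$, so $E^c$ is tangent to this level set. The flow restricted to the level set is therefore pseudohyperbolic. In the rescaled variables,
$$\beta_{l,m}/\nu=\big(\nu^{-2}\langle A^m\omega,B(\omega)\rangle+\langle A^m\omega,f\rangle\big)/Q_{l+m}.$$
The cubic term vanishes on the travelling waves, and its gradient vanishes at $\omega_0$. Since $|X-X_0|=O(\lambda^2)$ and $|n|=O(\lambda\nu^2)$, it contributes $O(\lambda^3)$. Hence $\beta_{l,m}/\nu=1+O(\lambda^3)$ when $\mathcal F$ is small enough.

On $\mathcal A_\nu$, the unscaled $Q_m$ equals $\nu^{-2}q_0(1+O(\lambda^3))$. Each value allowed in (ii) is thus $\tilde\nu^{-2}q_0$ for some $\tilde\nu=\nu(1+O(\lambda^3))$. Applying the previous paragraph with $\tilde\nu$ proves (ii).

**Proof of (iii).** In the rescaled variables, on $\mathcal A_\nu$ and as $\nu\to0$,
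$$|\omega_{(0,n)}|^2=n^2|U_{0,n}|^2+2\lambda^3n^2\operatorname{Re}(\bar U_{0,n}v_n)+O(\lambda^6)+o(1),$$
where $U_{0,n}$ and $v_n$ are Fourier coefficients. All other mode energies are $O(\lambda^4)+o(1)$.

Since the $\cos y$ coefficient of $v$ oscillates, $s_{(0,1)}\ge C_1\lambda^3$. For $k\ne\pm(0,1)$,
$$s_k\le C_2|U_0-U_*|\lambda^3+O(\lambda^4)+o(1).$$
The constants $C_1,C_2>0$ depend only on the choices made before $U_1$. Taking $U_0$ close enough to $U_*$, and then $\lambda$ and $\nu_0$ small, we obtain
$$\sum_{k\ne\pm(0,1)}|k|^{2M}s_k\le\delta^2s_{(0,1)}. \tag{14}$$
By the triangle inequality, the standard deviation of $Q_m$ is at least $(2-\delta^2)s_{(0,1)}\ge C_1\lambda^3$. This is independent of $\nu$, and the rescaled $Q_m$ is bounded. The first assertion follows, after decreasing $\chi$.

Under $\mu'$ the quantity $Q_m$ is constant, so $2s'_{(0,1)}\le\sum_{k\ne\pm(0,1)}|k|^{2m}s'_k$. If both alternatives in (iii) failed, then (14) would give
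$$2\delta s_{(0,1)}\le2s'_{(0,1)}\le\delta^{-1}\delta^2s_{(0,1)}=\delta s_{(0,1)},$$
which is impossible. ∎

## 5 Conclusions

**1.** For an open set of fixed forces, the NS and GNS truncations are chaotic at every sufficiently large Reynolds number, with no intervening windows of stability inside the trapping regions. This is the premise of [1, 2, 6]. The attractors are pseudohyperbolic. We do not prove that they are Axiom A, as the CH literally asks, nor that they carry a unique SRB measure.

**2.** The test performed in [1], $\langle\beta_{l,m}\rangle\approx\nu$, is passed here to any prescribed accuracy. This holds for every $l\ge1$ and all the constraints $Q_{-1},\dots,Q_M$ at once. The reason is that the chaotic motion is a small modulation of a large shear flow.

**3.** Chaos on both sides and agreement of the viscosities do not imply the EC. By (iii), the NS and GNS averages of $Q_m$ and of $Q_m^2$ cannot both have ratios tending to 1, whatever matching rule is used. The standard deviations of single-mode energies, which were compared in [5], differ for some mode by any prescribed factor. The multiplier does not average out, because the chaos and the viscous relaxation occur on the same time scale.

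**4.** On the GNS attractors, $\beta_{l,m}$ is positive at all times. Its negative time averages therefore have probability zero. The fluctuation formula tested in [1], which compares the probabilities of opposite time averages, has no finite slope there.

**5.** The set $\mathcal F$ depends on $N$. Its forces are dominated by the lowest mode, but they have small components up to the cut-off. The theorem does not cover forces supported on a fixed set of low modes, Ekman damping ($l=0$), cut-offs $N<50$, or the limit $N\to\infty$ at fixed viscosity.

## References

[1] L. Rondoni and E. Segre. Fluctuations in 2D reversibly-damped turbulence. arXiv:chao-dyn/9810028.

[2] G. Gallavotti. Dynamical ensembles equivalence in fluid mechanics. *Physica D* 105:163, 1997.

[3] G. Gallavotti and E. G. D. Cohen. Dynamical ensembles in stationary states. *J. Stat. Phys.* 80:931, 1995.

[4] G. Gallavotti, L. Rondoni and E. Segre. Lyapunov spectra and nonequilibrium ensembles equivalence in 2D fluid mechanics. arXiv:nlin/0209039.

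[5] G. Margazoglou, L. Biferale, M. Cencini, G. Gallavotti and V. Lucarini. Non-equilibrium ensembles for the three-dimensional Navier–Stokes equations. *Phys. Rev. E* 105:065110, 2022.

[6] G. Gallavotti. Navier–Stokes and equivalence conjectures. arXiv:2211.02961.

[7] C. Marchioro. An example of absence of turbulence for any Reynolds number. *Commun. Math. Phys.* 105:99, 1986.

[8] J. Bedrossian and S. Punshon-Smith. Chaos in stochastic 2d Galerkin–Navier–Stokes. *Commun. Math. Phys.* 405, 2024.

[9] Strange attractors in 2D stochastic Navier–Stokes equations. Part II: positivity of the top Lyapunov exponent. arXiv:2612.39534.

[10] M. Cadiot. The Navier–Stokes equations are chaotic. arXiv:2612.09214.

[11] C. Foias, L. Hoang and M. S. Jolly. On Galerkin approximations of the Navier–Stokes equations in the limit of large Grashof numbers. arXiv:2308.15649.

[12] L. D. Meshalkin and Ya. G. Sinai. Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid. *J. Appl. Math. Mech.* 25:1700, 1961.

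[13] J. G. Charney and J. G. DeVore. Multiple flow equilibria in the atmosphere and blocking. *J. Atmos. Sci.* 36:1205, 1979.

[14] B. Fiedler and P. Poláčik. Complicated dynamics of scalar reaction diffusion equations with a nonlocal term. *Proc. Roy. Soc. Edinburgh A* 115:167, 1990.

[15] A. L. Shilnikov, L. P. Shilnikov and D. V. Turaev. Normal forms and Lorenz attractors. *Int. J. Bifurcation Chaos* 3:1123, 1993.

[16] D. V. Turaev and L. P. Shilnikov. Pseudohyperbolicity and the problem on periodic perturbations of Lorenz-type attractors. *Dokl. Math.* 77:17, 2008.

[17] W. Tucker. A rigorous ODE solver and Smale's 14th problem. *Found. Comput. Math.* 2:53, 2002.

[18] C. A. Morales, M. J. Pacifico and E. R. Pujals. Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers. *Ann. of Math.* 160:375, 2004.

[19] C. Bonatti, L. J. Díaz and M. Viana. *Dynamics Beyond Uniform Hyperbolicity*. Springer, 2005.

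[20] J. A. Sanders, F. Verhulst and J. Murdock. *Averaging Methods in Nonlinear Dynamical Systems*. Springer, 2007.
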